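\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Pc}{P_{\mathrm{comb}}}
\newcommand{\Pb}{P_{\mathrm{bon}}}

\title{\bfseries An Elementary Proof of the Validity of Heavy-Tailed Combination Tests under Asymptotic Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gui, Mao, Wang and Wang determined how the limiting scaled type-I error of a heavy-tailed combination test depends on the tail index $\gamma$ when the p-values have a multivariate regularly varying copula. It equals one at $\gamma=1$, is constant in $\gamma$ under asymptotic independence, and is strictly increasing otherwise. Existing arguments construct a limit measure and decompose it in polar coordinates. We prove the full theorem directly from the definitions, with no limit measure and no result from extreme value theory. The limit exists because the rejection region can be approximated by a finite intersection of Bonferroni-type regions, to which inclusion--exclusion applies. Its properties follow from one inequality between truncated sums. The same argument gives the monotonicity of power and the comparison with the Bonferroni test.
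\end{abstract}

\section{Introduction}

\subsection{Background}

The harmonic mean p-value \citep{wilson} and the Cauchy combination test \citep{liuxie} map each p-value to a heavy-tailed score and reject a global null hypothesis when the total score is large. Their first guarantees at small significance levels mainly concerned asymptotically independent p-values; see \citet{gjw}. The main theorem of \citet[Theorem~4.1]{gmww} covers every multivariate regularly varying (MRV) copula, all positive weights and all tail indices. It shows that tail index one gives the nominal error in the limit, and it identifies exactly when other indices do not.

That proof follows a route developed for sums of dependent risks by \citet{bfg} and \citet{elw}, who express the tail constant of the sum as an integral against a spectral measure. Independently of \citet{gmww}, \citet{cgss} obtain the calibration at index one, among other results, from a formula for homogeneous functions of regularly varying vectors \citep[Proposition~2.5]{jns}. The recent account of \citet{liu26} also derives it from the spectral measure. For related results on Value-at-Risk, see \citet{zhu} and \citet{ccl}.

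The spectral argument ends with a short computation, but it needs four preparations:
\begin{enumerate}
\item The copula condition is upgraded to convergence of the rescaled law of the scores to an infinite Radon measure.
\item This measure is shown to be homogeneous and is factored in polar coordinates.
\item A change of variables relates it to the spectral measure of the copula, whose first moments are then computed.
\item Asymptotic independence is translated into a statement about the support of the spectral measure.
\end{enumerate}

\subsection{Our contributions}

We give a proof that needs none of these preparations and invokes no cited result. It rests on two observations, each proved in a few lines.

First, a sum reaches a threshold exactly when, however the threshold is split among the summands, some summand reaches its share. Using only the splits on a finite grid and applying inclusion--exclusion, we show that the limiting error exists and sees the transformation only through its tail index (Proposition~\ref{prop:grid}).

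Second, the constant $\lim_{t\to\infty}t\,\Pr(V\ge t)$ can be read off from the growth of $\E\min(V,t)$. It therefore respects inequalities between sums of non-negative random variables, whatever their dependence (Proposition~\ref{prop:compare}). Both the value at $\gamma=1$ and the equality case follow from this.

The theorems are those of \citet{gmww}, and our contribution is the proof. Its devices have precedents. The logarithmic averaging in Proposition~\ref{prop:compare} is a scalar version of the argument for the additivity of the trace of \citet{dixmier}. Approximating a simplex by boxes is familiar from the numerical aggregation of risks \citep{aep}, and rescaling to remove a boundary is standard in regular variation. Monotonicity in $\gamma$ comes from the monotonicity of $\ell_p$ norms, as it does in \citet{gmww}. We are not aware of an earlier proof of their theorem along these lines.

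All proofs are in Section~\ref{sec:proofs}. The main theorem needs only Sections~\ref{pf:indep}--\ref{pf:main}.

\subsection{Notations}

The dimension $n$ is fixed, and $\N=\{1,2,\dots\}$. We write $(x_i)_i$ for $(x_1,\dots,x_n)$ and $f\sim g$ for $f/g\to1$. A distribution function $F$ has tail $\Fbar=1-F$ and quantile function $Q_F(u)=\inf\{x:F(x)\ge u\}$. We take $Q_F(0)$ to be the left endpoint of the support. For $\mathbf y\in[0,\infty)^n$ and $\gamma>0$, put
\[
N_\gamma(\mathbf y)=\Big(\sum_{i=1}^n y_i^{1/\gamma}\Big)^{\gamma},
\qquad N_0(\mathbf y)=\max_i y_i .
\]

\section{Heavy-tailed combination test}

Let $P_1,\dots,P_n$ be p-values, and fix weights $\omega_i>0$ with $\sum_i\omega_i=n$.

\begin{defn}
For $\gamma>0$, we write $F\in\mathscr R_{-\gamma}$ if $\Fbar(yt)/\Fbar(t)\to y^{-\gamma}$ as $t\to\infty$ for every $y>0$. We write $F\in\mathscr R^*_{-\gamma}$ if, in addition, $F$ has support $[c,\infty)$ for some real $c$ and is continuous and strictly increasing there.
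\end{defn}

\begin{defn}[Combination test]
For $F\in\mathscr R^*_{-\gamma}$, the scores, their sum and the combined p-value are
\[
X_i=Q_F\big((1-P_i/\omega_i)^+\big),\quad S=\sum_{i=1}^nX_i,\quad
\Pc=\min\big\{1,\,n^{1-\gamma}\Fbar(S/n)\big\}.
\]
\end{defn}

Since $F$ is continuous and strictly increasing on $[c,\infty)$, we have $X_i\ge c$ and
\begin{equation}\label{eq:score}
\{X_i\ge x\}=\{P_i\le\omega_i\Fbar(x)\},\qquad x>c.
\end{equation}
For the same reason, every small level can be written as $\alpha=n^{1-\gamma}\Fbar(t/n)$, where $t\to\infty$ as $\alpha\downarrow0$. With this choice of $t$,
\begin{equation}\label{eq:level}
\{\Pc\le\alpha\}=\{S\ge t\}\qquad\text{and}\qquad\alpha\sim n\Fbar(t).
\end{equation}

\section{Multivariate regularly varying copula}

\subsection{Definition of MRV copulas}

Let $U_1,\dots,U_n$ be standard uniform, and let $C$ be the joint distribution function of $(1-U_i)_i$. For $\mathbf u\in[0,1]^n$, put
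\[
D(\mathbf u)=1-C\big((1-u_i)_i\big)=\Pr(U_i\le u_i\text{ for some }i).
\]

\begin{defn}[MRV copula]
The copula $C$ is MRV if $\ell(\mathbf v)=\lim_{s\downarrow0}D(s\mathbf v)/s$ exists for every $\mathbf v\in[0,\infty)^n$.
\end{defn}

The union bound gives $|D(\mathbf u)-D(\mathbf u')|\le\sum_i|u_i-u_i'|$. Hence
\begin{equation}\label{eq:mrv}
D(\mathbf u)/s\to\ell(\mathbf v)\qquad\text{whenever } s\downarrow0\text{ and }\mathbf u/s\to\mathbf v.
\end{equation}

\subsection{Asymptotic dependence structure}

\begin{defn}[Asymptotic independence]
A random vector with continuous marginals and an MRV copula is asymptotically independent if $\ell(\mathbf v)=\sum_iv_i$ for all $\mathbf v\in[0,\infty)^n$.
\end{defn}

By \eqref{eq:mrv}, $C((e^{-v_i/t})_i)^t\to e^{-\ell(\mathbf v)}$ as $t\to\infty$. The definition is therefore the same as that of \citet{gmww}, who ask that this limit be the product copula. It can be checked at a single point.

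\begin{prop}\label{prop:indep}
Let $C$ be MRV and let $\mathbf w\in(0,\infty)^n$. Then asymptotic independence holds if and only if $\ell(\mathbf w)=\sum_iw_i$.
\end{prop}

\subsection{Tail probabilities of sums}

The function $D$ describes the event that at least one coordinate is extreme. The next result passes from such events to sums.

\begin{prop}\label{prop:grid}
Let $X_1,\dots,X_n$ be any random variables bounded below by a constant $c$, and let $S$ be their sum. Let $\gamma>0$, and let $r$ be a positive function with $r(yt)/r(t)\to y^{-\gamma}$ as $t\to\infty$ for every $y>0$. Suppose that
\[
\lambda(\mathbf k)=\lim_{t\to\infty}\frac{\Pr(X_i\ge k_it\text{ for some }i)}{r(t)}
\]
exists and is finite for every $\mathbf k\in\N^n$. Then $\Pr(S\ge t)/r(t)$ has a finite limit as $t\to\infty$, and this limit is determined by $\gamma$ and $\lambda$.
\end{prop}

For a non-negative random variable $V$, define the \emph{tail constant}
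\[
\tau(V)=\lim_{t\to\infty}t\,\Pr(V\ge t),
\]
provided that the limit exists and is finite. Clearly $\tau(sV)=s\,\tau(V)$ for $s>0$.

\begin{prop}\label{prop:compare}
Let $V_1,\dots,V_p$ and $W_1,\dots,W_{p'}$ be non-negative random variables, each with a tail constant. If $\sum_jV_j\le\sum_jW_j$ almost surely, then $\sum_j\tau(V_j)\le\sum_j\tau(W_j)$.
\end{prop}

\section{Combination test under MRV copula}

\subsection{Asymptotic validity}

Under the global null, the limiting scaled type-I error is
\[
q(\gamma)=\lim_{\alpha\downarrow0}\frac{\Pr(\Pc\le\alpha)}{\alpha}.
\]

\begin{thm}[\citealp{gmww}]\label{thm:main}
Let $P_1,\dots,P_n$ be standard uniform, and let $(1-P_i)_i$ have an MRV copula.
\begin{enumerate}
\item[(a)] For every $\gamma>0$ and $F\in\mathscr R^*_{-\gamma}$, the limit $q(\gamma)$ exists, and it is the same for all $F$ in this class.
\item[(b)] The function $q$ is non-decreasing and $q(1)=1$. In particular, $q(\gamma)\le1$ for $\gamma\le1$.
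\item[(c)] For any $\gamma_1>\gamma_2>0$, we have $q(\gamma_1)=q(\gamma_2)$ if and only if $(1-P_i)_i$ is asymptotically independent.
\end{enumerate}
\end{thm}

The idea is to place all the tests on one scale. With $Y_i=\omega_i/(nP_i)$, Proposition~\ref{prop:grid} gives $q(\gamma)=\tau(N_\gamma(\mathbf Y))$. The random vector $\mathbf Y$ does not depend on $\gamma$, so Proposition~\ref{prop:compare} turns deterministic relations among the functions $N_\gamma$ into relations among the values of $q$.

\subsection{Asymptotic power and comparison with the Bonferroni test}

Now allow $P_i$ to have a general distribution function $G_i$. Say that $j$ \emph{dominates} $i$ if $G_i(u)/G_j(u)\to0$ as $u\downarrow0$, and let $I$ be the set of indices that no index dominates. We work under Assumption~1 of \citet{gmww}.

\begin{assumption}\label{asm}
(i) Every $G_i$ is continuous. (ii) The copula of $(1-P_i)_i$ is MRV. (iii) For $i,j\in I$, the ratio $G_i(u)/G_j(u)$ has a limit in $(0,\infty)$ as $u\downarrow0$. Moreover, there are $i_0\in I$, $F_0\in\mathscr R_{-1}$ and $\beta\in(0,1]$ such that the distribution of $Q_{F_0}(1-P_{i_0})$ lies in $\mathscr R_{-\beta}$.
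\end{assumption}

Let $\Pb=\min\{1,\,n\min_iP_i/\omega_i\}$ be the weighted Bonferroni p-value, and put
\[
\tilde q(\gamma)=\lim_{\alpha\downarrow0}\frac{\Pr(\Pc\le\alpha)}{\sum_iG_i(\omega_i\alpha/n)},
\qquad
\rho(\gamma)=\lim_{\alpha\downarrow0}\frac{\Pr(\Pc\le\alpha)}{\Pr(\Pb\le\alpha)}.
\]

\begin{thm}[\citealp{gmww}]\label{thm:power}
Under Assumption~\ref{asm}, both limits exist and are the same for all $F\in\mathscr R^*_{-\gamma}$, and $\rho(\gamma)\to1$ as $\gamma\downarrow0$. If $|I|\ge2$ and $(1-P_i)_{i\in I}$ is not asymptotically independent, then $\tilde q$ is strictly increasing and $\rho(\gamma)>1$ for all $\gamma>0$. Otherwise $\tilde q$ is constant and $\rho\equiv1$.
\end{thm}

\section{Discussion}

The proof separates two roles that the spectral measure plays together. The MRV condition serves only to make limits exist, while the relations between those limits come from Proposition~\ref{prop:compare}, which assumes nothing about dependence. For example, take uniform p-values with an arbitrary copula. If the scaled type-I error of the harmonic mean p-value $1/\sum_iY_i$ has a finite limit, then that limit is $\sum_i\tau(Y_i)=1$.

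The argument does not produce the spectral integral for $q(\gamma)$, which remains useful for computing in specific models. We have also not revisited the other results of \citet{gmww}, such as their sharp bounds on $q$ and their comparisons between copulas.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}
\Large\bfseries Supplementary Information
\end{center}

\section{Proofs of theoretical results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:indep}}\label{pf:indep}

\begin{proof}
If $Z$ counts the indices with $U_i\le u_i$, then $\sum_iu_i-D(\mathbf u)=\E(Z-1)^+$, which is non-negative and non-decreasing in $\mathbf u$. So $\delta(\mathbf v)=\sum_iv_i-\ell(\mathbf v)$ is non-negative and non-decreasing too, and it is homogeneous by the definition of $\ell$. Every $\mathbf v$ satisfies $\mathbf v\le s\mathbf w$ for some $s>0$, and then $0\le\delta(\mathbf v)\le s\,\delta(\mathbf w)$. Thus $\delta\equiv0$ if and only if $\delta(\mathbf w)=0$.
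\end{proof}

\subsection{Proof of Proposition~\ref{prop:grid}}

\begin{proof}
Fix an integer $m>2n$, and let $K=\{\mathbf k\in\N^n:\sum_ik_i=m\}$. Put
\[
B_{\mathbf k}(t)=\{X_i\ge k_it\text{ for some }i\},\qquad A(t)=\bigcap_{\mathbf k\in K}B_{\mathbf k}(t).
\]
For $t>|c|$,
\begin{equation}\label{eq:sandwich}
\{S\ge mt\}\subseteq A(t)\subseteq\{S\ge(m-2n)t\}.
\end{equation}
Indeed, if $B_{\mathbf k}(t)$ fails for some $\mathbf k\in K$, then $S<mt$. If $S<(m-2n)t$, then the positive integers $k_i=\lfloor X_i/t\rfloor+2$ satisfy $X_i<k_it$ and $\sum_ik_i<m$. Increasing $k_1$ gives a $\mathbf k\in K$ for which $B_{\mathbf k}(t)$ fails.

For non-empty $J\subseteq K$, we have $\bigcup_{\mathbf k\in J}B_{\mathbf k}(t)=B_{\min J}(t)$, where $\min J$ is the coordinatewise minimum. Inclusion--exclusion therefore gives
\[
\frac{\Pr(A(t))}{r(t)}
=\sum_{\varnothing\ne J\subseteq K}(-1)^{|J|-1}\frac{\Pr(B_{\min J}(t))}{r(t)}
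\longrightarrow
\sum_{\varnothing\ne J\subseteq K}(-1)^{|J|-1}\lambda(\min J)=:a_m .
\]
Let $L^+$ and $L^-$ be the upper and lower limits of $\Pr(S\ge t)/r(t)$. Taking probabilities in \eqref{eq:sandwich}, dividing by $r(t)$ and using $r(yt)/r(t)\to y^{-\gamma}$, we get
\[
m^{-\gamma}L^+\le a_m\le(m-2n)^{-\gamma}L^-.
\]
In particular $L^+$ is finite. Multiplying by $m^\gamma$ and letting $m\to\infty$ gives $L^+=L^-=\lim_m m^\gamma a_m$, which is determined by $\gamma$ and $\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}

\begin{proof}
If $V$ has a tail constant, then as $t\to\infty$,
\[
\E\min(V,t)=\int_0^t\Pr(V\ge x)\,\mathrm dx=(\tau(V)+o(1))\log t.
\]
By the hypothesis and non-negativity,
\[
\sum_{j=1}^p\min(V_j,t)\le\min\Big(\sum_{j=1}^{p'}W_j,\;pt\Big)\le\sum_{j=1}^{p'}\min(W_j,pt).
\]
Take expectations, divide by $\log t$, and use $\log(pt)\sim\log t$.
\end{proof}

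\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

\begin{proof}
Take $U_i=P_i$ in the definition of $D$, and put $w_i=\omega_i/n$ and $Y_i=w_i/P_i$.

\medskip\noindent\textbf{Part (a).}
By \eqref{eq:score} and \eqref{eq:mrv}, for every $\mathbf k\in\N^n$,
\[
\frac{\Pr(X_i\ge k_it\text{ for some }i)}{n\Fbar(t)}
=\frac{D\big((\omega_i\Fbar(k_it))_i\big)}{n\Fbar(t)}
\longrightarrow\ell\big((w_ik_i^{-\gamma})_i\big).
\]
The variables $Y_i^{1/\gamma}$ have the same limits when $n\Fbar(t)$ is replaced by $t^{-\gamma}$, because $Y_i^{1/\gamma}\ge k_it$ means $P_i\le w_ik_i^{-\gamma}t^{-\gamma}$. Apply Proposition~\ref{prop:grid} to both vectors. Together with \eqref{eq:level}, it shows that the following limits exist and agree:
\begin{equation}\label{eq:q}
q(\gamma)=\lim_{t\to\infty}\frac{\Pr(S\ge t)}{n\Fbar(t)}
=\lim_{t\to\infty}t^\gamma\,\Pr\Big(\sum_iY_i^{1/\gamma}\ge t\Big)
=\tau\big(N_\gamma(\mathbf Y)\big).
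\end{equation}
The last expression involves $F$ only through $\gamma$. We extend $q$ to $\gamma=0$ by
\[
q(0):=\tau\big(N_0(\mathbf Y)\big)=\lim_{t\to\infty}t\,D(\mathbf w/t)=\ell(\mathbf w).
\]

\medskip\noindent\textbf{Part (b).}
For $0\le a<b$ we have $N_a(\mathbf y)\le N_b(\mathbf y)$, with equality exactly when $\mathbf y$ has at most one positive coordinate. To see this, scale a non-zero $\mathbf y$ so that $\sum_iy_i^{1/b}=1$. Then every $y_i\le1$, and hence $y_i^{1/a}\le y_i^{1/b}$ when $a>0$. These inequalities are strict for $0<y_i<1$.

By \eqref{eq:q}, $q$ is therefore non-decreasing on $[0,\infty)$. Since $N_1(\mathbf Y)=\sum_iY_i$ and $\tau(Y_i)=w_i$, Proposition~\ref{prop:compare}, applied in both directions, gives $q(1)=\sum_iw_i=1$.

\medskip\noindent\textbf{Part (c).}
Suppose that $q(a)=q(b)$ for some $0\le a<b$, and fix $\gamma>0$ and $\varepsilon>0$. In the simplex $\{\mathbf y\ge\mathbf 0:N_1(\mathbf y)=1\}$, the set where $N_\gamma-N_0\ge\varepsilon$ is compact and contains no vertex. The continuous function $N_b-N_a$ is thus bounded away from zero on this set. So there is $M>0$ such that $N_\gamma-N_0\le\varepsilon+M(N_b-N_a)$ on the whole simplex. By homogeneity,
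\[
N_\gamma+MN_a\le N_0+MN_b+\varepsilon N_1\qquad\text{on }[0,\infty)^n.
\]
Evaluating at $\mathbf Y$ and applying Proposition~\ref{prop:compare}, we obtain
\[
q(\gamma)+Mq(a)\le q(0)+Mq(b)+\varepsilon,
\]
that is, $q(\gamma)\le q(0)+\varepsilon$. As $\varepsilon$ was arbitrary, $q(\gamma)=q(0)$.

Hence $q$ is either constant or strictly increasing on $[0,\infty)$. It is constant exactly when $q(0)=q(1)$, that is, when $\ell(\mathbf w)=\sum_iw_i$. By Proposition~\ref{prop:indep}, this is asymptotic independence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}

\begin{proof}
We show that the power is a type-I error with different weights and tail index.

\medskip\noindent\textbf{The marginals.}
Write $G=G_{i_0}$. We claim that
\begin{equation}\label{eq:G}
G(u')/G(u)\to y^\beta\qquad\text{whenever }u\downarrow0\text{ and }u'/u\to y\in(0,\infty).
\end{equation}
Put $x=Q_{F_0}(1-u)$, which tends to infinity. For every $\theta\in(0,1)$ we eventually have $\Fbar_0(x)\le u\le\Fbar_0(\theta x)$, so $u\sim\Fbar_0(x)$. For $0<y_1<y<y_2$, it follows that eventually $\Fbar_0(x/y_1)\le u'\le\Fbar_0(x/y_2)$. The function $G\circ\Fbar_0$ is the tail of $Q_{F_0}(1-P_{i_0})$, so $G(\Fbar_0(x/y_j))/G(\Fbar_0(x))\to y_j^\beta$ for $j=1,2$. Since $G$ is monotone, letting $y_1,y_2\to y$ gives $G(u')/G(\Fbar_0(x))\to y^\beta$. Dividing by the case $u'=u$ proves \eqref{eq:G}.

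Domination is transitive and irreflexive, so every index outside $I$ is dominated by one in $I$. Thus $d_i=\lim_{u\downarrow0}G_i(u)/G(u)$ exists for all $i$, is finite, and is positive exactly for $i\in I$. Put
\[
\Sigma(u)=\sum_iG_i(\omega_iu),\qquad w_i=\frac{d_i\omega_i^\beta}{\sum_jd_j\omega_j^\beta}.
\]
In the setting of \eqref{eq:G}, we then have
\begin{equation}\label{eq:Gi}
G_i(\omega_iu')/\Sigma(u)\to w_iy^\beta\qquad\text{and}\qquad\Sigma(u')/\Sigma(u)\to y^\beta.
\end{equation}

\medskip\noindent\textbf{Reduction to Theorem~\ref{thm:main}.}
Let $U_i=G_i(P_i)$. These variables are uniform, $(1-U_i)_i$ has the copula of $(1-P_i)_i$, and $\{P_i\le u\}=\{U_i\le G_i(u)\}$ up to a null set. Put $r(t)=\Sigma(\Fbar(t))$. By \eqref{eq:Gi}, $r(yt)/r(t)\to y^{-\beta\gamma}$, and $\Sigma(\alpha/n)\sim r(t)$ for $\alpha$ and $t$ as in \eqref{eq:level}. By \eqref{eq:score}, \eqref{eq:mrv} and \eqref{eq:Gi},
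\[
\frac{\Pr(X_i\ge k_it\text{ for some }i)}{r(t)}
=\frac{D\big((G_i(\omega_i\Fbar(k_it)))_i\big)}{r(t)}
\longrightarrow\ell\big((w_ik_i^{-\beta\gamma})_i\big).
\]
With $Y_i=w_i/U_i$, the variables $Y_i^{1/(\beta\gamma)}$ have the same limits when $r(t)$ is replaced by $t^{-\beta\gamma}$. Proposition~\ref{prop:grid} therefore gives $\tilde q(\gamma)=\tau(N_{\beta\gamma}(\mathbf Y))$.

The coordinates of $\mathbf Y$ outside $I$ vanish. The subvector $(1-U_i)_{i\in I}$ has an MRV copula, as one sees by taking $v_i=0$ for $i\notin I$. Let $q_I$ be the function of Theorem~\ref{thm:main}, extended to zero as in its proof, for the p-values $(U_i)_{i\in I}$ and the weights $|I|w_i$. By \eqref{eq:q}, \eqref{eq:mrv} and \eqref{eq:Gi},
\[
\tilde q(\gamma)=q_I(\beta\gamma),\qquad
\frac{\Pr(\Pb\le\alpha)}{\Sigma(\alpha/n)}
=\frac{D\big((G_i(\omega_i\alpha/n))_i\big)}{\Sigma(\alpha/n)}\longrightarrow\ell(\mathbf w)=q_I(0).
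\]
Since $\ell(\mathbf w)\ge\max_iw_i>0$, we get $\rho(\gamma)=q_I(\beta\gamma)/q_I(0)$.

By Section~\ref{pf:main}, $q_I$ is constant on $[0,\infty)$ if $(1-P_i)_{i\in I}$ is asymptotically independent, which is automatic for $|I|=1$. Otherwise it is strictly increasing there. This proves the dichotomy. Finally, $N_0\le N_{\beta\gamma}\le n^{\beta\gamma}N_0$ gives $1\le\rho(\gamma)\le n^{\beta\gamma}$, so $\rho(\gamma)\to1$ as $\gamma\downarrow0$.
\end{proof}

\end{document}
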